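\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tw}{\tilde\omega}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{A lighter scalar and a Kaluza-Klein tower in the walking wrapped-D5 backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work in a six-scalar truncation has shown that the walking solutions of the wrapped-D5 system support a light scalar, with $M^2\simeq 2/P_0$, where $P_0/2$ is the length of the walking region. We treat analytically the type-IIB form fields that this truncation omits. With Dirichlet boundary conditions they contain a second, parametrically lighter scalar, with $1/M^2=P_0^2/6+P_0/4+O(1)$, and a vector of the same mass. For a class of boundary conditions that includes Dirichlet and Neumann, we prove that at large $P_0$ there is always a scalar with $M^2<20/P_0^2$, and a tower of scalars and vectors with $M^2\simeq 2\ell(\ell+1)/P_0$. In ten dimensions the known scalar is therefore neither the lightest state nor isolated.
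\end{abstract}

\maketitle

\section{Introduction}

When the coupling of a strongly interacting theory runs slowly over many scales, some bound states may be much lighter than the rest. The best known candidate is the dilaton~\cite{YBM}. The correct low-energy description depends on how light such states can be, and on how many there are. Gauge-gravity duality supplies a few examples in which these questions can be posed precisely (see~\cite{review} for a recent survey).

We take them up for the walking solutions of $N_c$ D5 branes wrapped on $S^2$~\cite{MN,HNP,NPP}. These are labelled by a parameter $P_0$, roughly twice the length of the walking region. Elander, N\'u\~nez and Piai~\cite{ENP} found numerically that they support one isolated light scalar. With refined boundary conditions its mass follows $M^2\simeq 2/P_0$~\cite{EP}, in units in which the continuum starts at $M=1$. Light scalars were later found, again numerically, in deformations of the Klebanov-Strassler background~\cite{E,EPbb}. The calculations in~\cite{ENP,EP} use the truncation of~\cite{BHM}, restricted to the $SU(2)\times SU(2)$ singlets of the metric, the dilaton and $F_3$.

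We restore the other bosonic fields, $C_0$, $B_2$ and $C_4$, and find a larger hierarchy. With Dirichlet boundary conditions, $B_2$ contains a singlet scalar with
\be
\frac{1}{M_0^2}=\frac{P_0^2}{6}+\frac{P_0}{4}+O(1)\,. \label{main}
\ee
Its mass falls as the inverse of the walking length, while that of the known scalar falls as the inverse square root. A vector has the same mass.

For every boundary condition in the class defined in Section~\ref{sec:form}, and for large $P_0$, we also prove two further statements. There is a singlet scalar with $M^2<20/P_0^2$. For each integer $\ell\geq1$ with $\ell(\ell+1)\leq P_0$, there are a scalar and a vector in the representation $(\ell,0)$ of $SU(2)\times SU(2)$ with
\be
M_\ell=\sqrt{\frac{2\ell(\ell+1)}{P_0}}+O\!\left(\frac{\sqrt{\log P_0}}{P_0}\right), \label{tower}
\ee
uniformly in $\ell$.

The derivation uses no numerical input. It rests on an explicit normalizable harmonic two-form, and on writing the energy as a sum of squares. Two-forms of the same type were used on the Klebanov-Strassler background in~\cite{GHK,BDKS}, where the second paper stresses the role of their radial component.

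\section{Wrapped D5 system}

We use the backgrounds of~\cite{HNP,ENP}, set $\alpha'g_sN_c=1$, and measure $P$ and $Q$ in units of $N_c$. The radial coordinate is $\tau=2\rho$, a dot denotes $\partial_\tau$, and $s\equiv\sinh\tau$. Let $e_1=d\theta$, $e_2=-\sin\theta\,d\varphi$ and
\be
\tw_1=\cos\psi\,d\tilde\theta+\sin\psi\sin\tilde\theta\,d\tilde\varphi\,,\quad
\tw_2=-\sin\psi\,d\tilde\theta+\cos\psi\sin\tilde\theta\,d\tilde\varphi\,,\quad
\eta=d\psi+\cos\theta\,d\varphi+\cos\tilde\theta\,d\tilde\varphi\,.
\ee
The invariant two-forms on the angular space are
\be
v_1=e_1\wedge e_2\,,\quad v_2=\tw_1\wedge\tw_2\,,\quad
\Omega_+=e_1\wedge\tw_1+e_2\wedge\tw_2\,,\quad
\Omega_-=e_1\wedge\tw_2-e_2\wedge\tw_1\,.
\ee
They satisfy $d\eta=v_1-v_2$ and $d\Omega_\pm=\pm\eta\wedge\Omega_\mp$. The background is $ds_E^2=e^{\phi/2}(dx_{1,3}^2+\frac14ds_6^2)$ and $F_3=\frac14H$, with
\begin{align}
ds_6^2&=\dot P\,(d\tau^2+\eta^2)+\sum_{i=1,2}\Big[(P\coth\tau+Q)\,e_i^2+(P\coth\tau-Q)\,\tw_i^2+\frac{2P}{s}\,e_i\tw_i\Big],\label{metric}\\
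H&=-\eta\wedge(v_1+v_2+b\,\Omega_-)-\dot b\,d\tau\wedge\Omega_+\,.\label{flux}
\end{align}
Here $b=\tau/s$ and $Q=\tau\coth\tau-1$, so that
\be
0<\tau-Q<1\,,\qquad 0<\dot Q<1\,,\qquad \ddot Q=2Q/s^2\,.
\ee
We write $u=P-Q$, $\Sigma=P+Q$ and $\Delta=u\Sigma$. The dilaton is given by $e^{4\phi}\propto s^2/(\dot P\Delta)$, and the master equation is
\be
\partial_\tau\log\frac{\dot P}{s^2}=-\frac{2(P\dot P+Q\dot Q)}{\Delta}\,. \label{master}
\ee

\subsection{Walking solutions}

Eq.~(\ref{master}) is a first-order system for $P$ and $j=\dot P/s^2$, regular at $\tau=0$. A solution is thus fixed by $P_0=P(0)>0$ and $j(0)>0$. The walking solutions are those that approach the solution $P=\tau$ of~\cite{MN}, in the sense that $P-\tau\to0$ in the UV. We first show that they exist for every $P_0$ and obey
\be
P>\tau\,,\qquad 0<\dot P<1\,. \label{region}
\ee
A comparison with $P=\tau$ is also used in~\cite{FG}, for the smooth solutions.

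Inside the region~(\ref{region}), the right-hand side of Eq.~(\ref{master}) lies between $-2/u$ and $0$. At $\dot P=1$, $\ddot P$ is an increasing function of $P$ that vanishes at $P=\tau$. A trajectory can therefore leave the region through $\dot P=1$ or through $P=\tau$, the corner being excluded by uniqueness. Either exit is transversal, and afterwards $|P-\tau|$ only grows. Hence a walking solution never exits.

Since $j$ decreases, a small $j(0)$ leads to the exit at $P=\tau$. For $\tau\leq P_0/2$ we have $u>P_0/2$, so $j\geq e^{-2}j(0)$ until the trajectory exits. A large $j(0)$ thus leads to the exit at $\dot P=1$. Both outcomes are open conditions, so some trajectory never exits. Along it, $P-\tau$ decreases to a limit. If this limit were positive, $\ddot P/\dot P>2-2/u$ would eventually exceed a positive constant, contradicting $\dot P<1$. So the limit is zero, and $u\to1$, $\dot P\to1$.

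We need estimates that are uniform in $P_0$. From now on $P_0\geq4$, and $C$ denotes positive constants independent of $P_0$, $\tau$ and $\ell$. Define the end $\tau_*$ of the walking region by $P(\tau_*)=\tau_*+2$, and let $s_*=\sinh\tau_*$ and $n=1+|\tau-\tau_*|$.

For $\tau\leq\tau_*$ we have $u>2$, so the right-hand side of Eq.~(\ref{master}) lies in $(-1,0)$. Integrating,
\be
\dot P(\tau_*)\,\frac{s^2}{s_*^2}\;\leq\;\dot P\;\leq\; e^{\tau_*-\tau}\frac{s^2}{s_*^2}\;\leq\; e^{\tau-\tau_*}\qquad(\tau\leq\tau_*)\,. \label{B1}
\ee
It follows that
\be
0\leq P-P_0\leq e^{\tau-\tau_*}\,,\qquad P_0-2\leq\tau_*\leq P_0-1\,,\qquad n\leq u\leq 3n\qquad(\tau\leq\tau_*)\,. \label{B2}
\ee
For $\tau\geq\tau_*$ we have $0<P-\tau\leq2$, which gives $\int_\tau^{\tau+3}\dot P>1$. Because $\dot P/s^2$ decreases, this bounds $\dot P(\tau)$ from below:
\be
\tfrac12<u<3\,,\qquad \dot P\geq 1/C\qquad(\tau\geq\tau_*)\,. \label{B3}
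\ee

\section{Ten-dimensional formalism}\label{sec:form}

After S-duality the string-frame metric is the direct product $dx_{1,3}^2+\frac14ds_6^2$, and the flux $\frac14H$ is of NS type. The fields $C_0$, $B_2$ and $C_4$ become the Ramond-Ramond potentials. They vanish on the background, and so decouple from all other fluctuations at linear order. Their field strengths combine into a sum ${\cal F}$ of forms of odd degree, which obeys~\cite{BKORV}
\be
\left(d+\tfrac14H\wedge\right){\cal F}=0\,,\qquad {\cal F}=*\lambda{\cal F}\,. \label{RR}
\ee
Here $\lambda$ multiplies a $k$-form by $(-1)^{k(k-1)/2}$. The dilaton does not appear, and the sign convention for $H$ is immaterial. Rescaling internal $k$-forms by $2^k$ turns the internal differential into $2d_H$, where $d_H=d+H\wedge$, and norms are then computed with $ds_6^2$:
\be
\|\Psi\|^2=\frac12\int_0^\infty d\tau\,\dot P\Delta\;\overline{|\Psi|^2}\,.
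\ee
The bar is the average over the angles.

To solve the duality constraint, consider the involution
\be
\sigma:\ (\theta,\varphi,\tilde\theta,\tilde\varphi,\psi)\to(\pi-\theta,\varphi+\pi,\pi-\tilde\theta,\tilde\varphi+\pi,-\psi)\,.
\ee
Under it $\eta$, $v_1$, $v_2$ and $\Omega_-$ are odd, and $\Omega_+$ is even. It preserves the metric and $H$, commutes with $SU(2)\times SU(2)$, and reverses the orientation. The constraint therefore determines the $\sigma$-even part of ${\cal F}$ from the $\sigma$-odd part. The latter obeys ordinary Maxwell equations: it is closed and co-closed for the twisted differential.

Take a potential $c\wedge\Psi$, with $c$ a four-dimensional $k$-form and $\Psi$ a $\sigma$-odd sum of internal forms. The Maxwell equations hold if $c$ obeys the Proca equation with mass $M$ and
\be
d_H^\dagger\Psi=0\,,\qquad d_H^\dagger d_H\Psi=\frac{M^2}{4}\,\Psi\,. \label{eig}
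\ee
The total degree must be even, so $k=0,2$ for $\Psi$ of even degree and $k=1,3$ for $\Psi$ of odd degree. A massive two-form is dual to a vector, and a massive three-form to a scalar. Hence each solution with $M\neq0$ gives one scalar and one vector. Equivalently, $\pm M/2$ are the eigenvalues of
\be
D=d_H+d_H^\dagger\,.
\ee
A zero mode of $D$ of even degree gives a massless scalar.

The metric is singular at $\tau=0$, where $\Psi$ needs a boundary condition. We allow any closed extension of $d_H$, from compactly supported $\sigma$-odd forms, that squares to zero and commutes with $SU(2)\times SU(2)$. For each such extension $D$ is self-adjoint~\cite{BL}. The smallest is the Dirichlet condition, in which potentials and gauge parameters are limits of compactly supported ones. It is the counterpart of the choice made in~\cite{ENP}. The largest is the Neumann condition. In the UV we require normalizability.

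\section{Fluctuations, boundary conditions and analytical study}

\subsection{The singlet two-form}

In this subsection and the next we impose Dirichlet conditions. Define
\be
T=\coth\tau\,(v_1+v_2)+\frac{\Omega_-}{s}\,,\qquad S=\frac{v_1+v_2}{s}+\coth\tau\;\Omega_-\,.
\ee
They obey $\dot T=-S/s$, $\dot S=-T/s$, $T\wedge T=-S\wedge S=2v_1\wedge v_2$, $T\wedge S=0$ and $v_1+v_2+b\,\Omega_-=\dot Q\,T+(Q/s)S$. The general $\sigma$-odd singlet two-form, a fluctuation of $B_2$ in the original frame, is
\be
\beta=x\,T+y\,d\eta+z\,S+w\,d\tau\wedge\eta\,,
\ee
with $x,y,z,w$ functions of $\tau$. In terms of $p=\dot y-w$, $L=x/s+z\coth\tau$ and $K=\dot Qx-Qz/s$,
\be
d_H\beta=d\tau\wedge\Big[\Big(\dot x-\frac zs\Big)T+p\,d\eta+\Big(\dot z-\frac xs\Big)S\Big]-L\,\eta\wedge\Omega_+-2K\,\eta\wedge v_1\wedge v_2\,.
\ee
The only other $\sigma$-odd singlets of even degree are multiples of $d\tau\wedge\eta\wedge\Omega_+$ and of the volume form. They are pure gauge, being generated by the parameters $d\tau\wedge(xT+zS)$. The remaining gauge freedom is $\beta\to\beta+d(g\eta)$, that is $y\to y+g$ and $w\to w+\dot g$.

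With
\be
q(x,y)=\frac{(Px-Qy)^2+(Py-Qx)^2}{\Delta}=\frac{u}{2\Sigma}(x+y)^2+\frac{\Sigma}{2u}(x-y)^2\,,
\ee
the metric~(\ref{metric}) gives
\begin{align}
\|\beta\|^2&=\int d\tau\Big[\dot P\,\big(q(x,y)+z^2\big)+\frac{\Delta}{2\dot P}\,w^2\Big],\label{norm}\\
E\equiv\|d_H\beta\|^2&=\int d\tau\Big[q\Big(\dot x-\frac zs,\,p\Big)+\Big(\dot z-\frac xs\Big)^2+L^2+\frac{2K^2}{\Delta}\Big].\label{energy}
\end{align}
Let $\cN=\inf_g\|\beta+d(g\eta)\|^2$, over compactly supported $g$. By Eq.~(\ref{eig}), the values of $4/M^2$ form the spectrum of the quadratic form $\cN$ relative to $E$. In particular $4/M_0^2=\sup\cN/E$, and it suffices to consider compactly supported $\beta$.

We now introduce
\be
\Theta=d(f\eta)\,,\qquad f=\exp\Big(-\int_0^\tau\frac{2P\dot P}{\Delta}\Big)\;\propto\;\frac{e^{-2\phi}}{\Delta}\,.
\ee
We have $H\wedge\Theta=0$, and so $d_H\Theta=0$. Using $\partial_\tau(Pf)=-\dot Pf(P^2+Q^2)/\Delta$ in Eq.~(\ref{norm}),
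\be
\langle\beta,\Theta\rangle=\int d\tau\big[-y\,\partial_\tau(Pf)+Qx\dot f-Pfw\big]=\int d\tau\,f\,\big[Pp-\partial_\tau(Qx)\big]. \label{overlap}
\ee
This vanishes when $\beta$ is pure gauge, so $d_H^\dagger\Theta=0$ for $\tau>0$. Since $2P\dot P/\Delta$ lies between $\dot P/u$ and $2\dot P/u$, Eqs.~(\ref{B1}) and~(\ref{B3}) give
\be
0\leq-\log f\leq e^{\tau-\tau_*}\quad(\tau\leq\tau_*)\,,\qquad f\leq e^{-(\tau-\tau_*)/C}\quad(\tau\geq\tau_*)\,. \label{Bf}
\ee
The norm density of $\Theta$ is a total derivative:
\be
\tfrac12\dot P\Delta|\Theta|^2=\dot Pf^2\,\frac{3P^2+Q^2}{\Delta}=-\partial_\tau(Pf^2)\,,\qquad\|\Theta\|^2=P_0\,. \label{thetanorm}
\ee
Thus $\Theta$ is a normalizable harmonic form, concentrated near $\tau_*$. It does not obey the Dirichlet condition, because $f(0)=1$.

Suppose that $d(g\eta)$ has finite norm and is orthogonal to all compactly supported gauge modes. Then $\partial_\tau(\Delta\dot g/\dot P)=2\dot P\,q(0,1)\,g$. One solution is $f$. The solution with $g(0)=0$ grows monotonically in modulus, and has infinite norm. So $g\propto f$, and
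\be
\cN=\cN_0+\frac{\langle\beta,\Theta\rangle^2}{P_0}\,, \label{split}
\ee
where $\cN_0$ is the infimum of $\|\beta+d(g\eta)\|^2$ over all $g$ of finite norm. We compute the effect of the second term exactly, and then show that the first stays bounded.

\subsection{The mass of the light scalar}

Define
\begin{align}
U&=P\Big(\dot x-\frac zs\Big)-Qp-\frac{PK}{Q}=P\dot x-\frac{P\dot Q}{Q}\,x-Qp\,,\nonumber\\
V&=Pp-Q\Big(\dot x-\frac zs\Big)-K=Pp-\partial_\tau(Qx)+\frac{2Qz}{s}\,,\\
W&=\dot z-\frac xs+L=\frac{\partial_\tau(sz)}{s}\,.\nonumber
\end{align}
The integrand of Eq.~(\ref{energy}) exceeds $(U^2+V^2)/\Delta+W^2$ by
\be
\frac{2K}{Q}\Big(\dot x-\frac zs\Big)-\frac{K^2}{Q^2}-2L\Big(\dot z-\frac xs\Big)=\partial_\tau\Big[\frac{\dot Q}{Q}\,x^2-\frac{2xz}{s}-z^2\coth\tau\Big],
\ee
where we used $\ddot Q=2Q/s^2$. Hence
\be
E=\int d\tau\Big[\frac{U^2+V^2}{\Delta}+W^2\Big]. \label{sos}
\ee
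As a check, $U=V=z=0$ is solved by $x\propto Qe^{2\phi}$. This is the known, non-normalizable, profile of $B_2$ on the baryonic branch~\cite{MM,EPbb}.

Let $F(\tau)=\int_\tau^\infty f\ddot Q$. After an integration by parts, Eq.~(\ref{overlap}) becomes
\be
\langle\beta,\Theta\rangle=\int d\tau\,\big[fV-sFW\big].
\ee
The Cauchy-Schwarz inequality then gives $\langle\beta,\Theta\rangle^2/P_0\leq\kappa E$, with
\be
\kappa=\frac{1}{P_0}\int_0^\infty d\tau\,\big[\Delta f^2+s^2F^2\big]. \label{kappa}
\ee

This constant is sharp, because the triples $(U,V,W)$ are dense in the Hilbert space with norm~(\ref{sos}). Indeed, let $(U',V',W')$ be orthogonal to all of them. Varying $p$ gives $U'=Ph$ and $V'=Qh$ for some function $h$. Varying $x$ gives $\dot h=-h(P^2+Q^2)\dot Q/(Q\Delta)$. A nonzero $h$ would behave as $\tau^{-2}$ at the origin and have infinite norm, so $h=0$. Varying $z$ then gives $W'\propto s$, which forces $W'=0$.

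Next we prove that
\be
\cN_0\leq CE\,. \label{gap}
\ee
From $\int W^2=\int[\dot z^2+(1+2/s^2)z^2]$ and Eq.~(\ref{sos}) we get $\int(1+2/s^2)z^2\leq E$. Set $m=\dot x-p$, and note that $\dot Qx=K+Qz/s$ and $\Sigma/u\leq1+4\tau$. Eq.~(\ref{energy}) then implies
\be
\int d\tau\Big[z^2+\frac{\dot Q^2}{\Delta}\,x^2+\frac{\Sigma}{u}\,m^2\Big]\leq CE\,. \label{control}
\ee
Choose the gauge $y=x+g$, $w=\dot g+m$, with $g=\int_\tau^{\tau_*}m$ for $\tau\leq\tau_*$ and $g=0$ beyond. This choice is allowed in $\cN_0$, and it sets $w=0$ in the walking region. Therefore
\be
\cN_0\leq\int_0^\infty d\tau\,\dot P\Big[z^2+\frac{4u^2}{\Delta}\,x^2+\frac{3\Sigma}{2u}\,g^2\Big]+\int_{\tau_*}^\infty d\tau\,\frac{u^2}{2\dot P}\,\frac{\Sigma}{u}\,m^2\,.
\ee
Since $\dot Q\geq\min(\tau,1)/C$, Eqs.~(\ref{B1})--(\ref{B3}) give $\dot Pu^2\leq C\dot Q^2$ everywhere. They also give $u^2/\dot P\leq C$ for $\tau\geq\tau_*$. Eq.~(\ref{control}) thus bounds the terms in $z$, $x$ and $m$. For the remaining term, at $\tau\leq\tau_*$,
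\be
g^2\leq\int_\tau^{\tau_*}\frac{u}{\Sigma}\int_0^\infty\frac{\Sigma}{u}\,m^2\leq\frac{Cn^2}{P_0}\,E\,,\qquad\frac{\dot P\,\Sigma}{u}\leq CP_0\,e^{\tau-\tau_*}\,.
\ee
The product integrates to at most $CE$, which proves Eq.~(\ref{gap}).

By Eqs.~(\ref{split}) and~(\ref{gap}), $\cN$ is the sum of a non-negative form of norm at most $C$ and a rank-one form of norm $\kappa$. Once $\kappa>C$, the min-max principle shows that exactly one simple eigenvalue lies above $C$, and that
\be
\kappa\;\leq\;\frac{4}{M_0^2}\;\leq\;\kappa+C\,. \label{twosided}
\ee
All other states of this sector have $M^2\geq4/C$.

It remains to evaluate $\kappa$. We have $0\leq sF\leq s(1-\dot Q)=b-e^{-\tau}$, so the second term of the integral in Eq.~(\ref{kappa}) is at most $\int(b-e^{-\tau})^2=\frac12$. In the first term, the range $\tau>\tau_*$ contributes $O(P_0)$, by Eqs.~(\ref{B3}) and~(\ref{Bf}). For $\tau\leq\tau_*$, Eqs.~(\ref{B2}) and~(\ref{Bf}) give
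\be
\Delta f^2=P_0^2-(\tau-1)^2+O\big(P_0\,n\,e^{\tau-\tau_*}\big)+O(e^{-\tau})\,.
\ee
Moving the upper limit from $\tau_*$ to $P_0+1$ costs only $O(P_0)$. Hence
\be
\kappa=\frac{1}{P_0}\int_0^{P_0+1}d\tau\,\big[P_0^2-(\tau-1)^2\big]+O(1)=\frac23P_0^2+P_0+O(1)\,.
\ee
Together with Eq.~(\ref{twosided}), this proves Eq.~(\ref{main}).

The same argument identifies the wavefunction. For the normalized light mode $\cN=1$ and $E=M_0^2/4$, so $\cN_0=O(P_0^{-2})$. Up to a sign, the mode is $\Theta/\sqrt{P_0}$, with an error of norm $O(1/P_0)$.

\subsection{General boundary conditions and the tower}

Let $\chi(\tau)$ vanish near $\tau=0$ and equal one for $\tau\geq\tau_*$. Then $\chi\Theta$ lies in the domain of $D$ for every allowed boundary condition. Since $\Theta$ is harmonic,
\be
\|D(\chi\Theta)\|^2=\int d\tau\,\dot\chi^2f^2\,\frac{3P^2+Q^2}{\Delta}\,.
\ee
Choose $\dot\chi\propto\Delta/(3P^2+Q^2)$ on $1\leq\tau\leq\tau_*$. Then $1-\chi\leq Cn/P_0$, and Eqs.~(\ref{B1}) and~(\ref{thetanorm}) give $\|\chi\Theta\|^2=P_0-O(1)$. With $t=\tau/P_0$, the Rayleigh quotient shows that the singlet spectrum contains a mass with
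\be
M^2\leq\frac{4+o(1)}{P_0^2}\left[\int_0^1dt\,\frac{1-t^2}{3+t^2}\right]^{-1}=\frac{4+o(1)}{P_0^2}\left[\frac{2\pi}{3\sqrt3}-1\right]^{-1}.
\ee
This is below $20/P_0^2$ at large $P_0$.

For the tower, let $Y(\theta,\varphi)$ be a spherical harmonic of degree $\ell\geq1$, with $\overline{Y^2}=1$. Set $\mu^2=\ell(\ell+1)/(2P_0)\leq\frac12$ and
\be
\Psi=\chi\,\Big(Y\,\Theta+\frac1\mu\,dY\wedge\Theta\Big),
\ee
where $\chi$ now rises linearly between $\frac34\tau_*$ and $\tau_*$. By Eqs.~(\ref{Bf}) and~(\ref{thetanorm}), $\|\Psi\|^2\geq P(\tau_*)f(\tau_*)^2\geq e^{-2}P_0$.

On the support of $\chi$, Eqs.~(\ref{B1}) and~(\ref{B3}) give $\dot P^{-1/2}\leq Ce^{\tau_*/4}$. The terms of the metric that contain $1/s$ or $\coth\tau-1$ are $O(P_0e^{-3\tau_*/4})$ in an orthonormal frame. A derivative along a unit vector costs at most a factor $C\dot P^{-1/2}$, and the terms with $b$ in $H$ obey the same bound as these derivatives. Dropping all such terms changes $D\Psi$ by an amount exponentially small in $P_0$, relative to $\|\Psi\|$. We may thus use
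\be
ds_6^2=\dot P(d\tau^2+\eta^2)+u\,(\tw_1^2+\tw_2^2)+\Sigma\,(e_1^2+e_2^2)\,,\qquad H=-\eta\wedge(v_1+v_2)\,.
\ee
The form $\Theta$ is harmonic for this metric too, with the same pointwise norm.

Write $\Theta=\Theta_\perp+fv_1$, with $\Theta_\perp=\dot f\,d\tau\wedge\eta-fv_2$. Let $*_2$ be the Hodge star of the $(\theta,\varphi)$ sphere, and $*_4$ that of the other four directions. Then
\be
*_4\Theta_\perp=-\frac{2Pf}{\Sigma}\,v_2-\frac{\dot Pf}{u}\,d\tau\wedge\eta\,,\qquad
d*_4\Theta_\perp=\varepsilon f\,d\tau\wedge v_2+\frac{\dot Pf}{u}\,d\tau\wedge v_1\,,
\ee
where $\varepsilon=(u\dot P+2P\dot\Sigma)/\Sigma^2\leq5/P$. The $H$-dependent part of $D$ annihilates both $Y\Theta$ and $dY\wedge\Theta$. Using $*(dY\wedge\Theta)=*_2dY\wedge*_4\Theta_\perp$, we find
\begin{align}
D(Y\Theta)&=dY\wedge\Theta-f\,\iota_{\nabla Y}v_1\,,\\
D(dY\wedge\Theta)&=\frac{\ell(\ell+1)}{\Sigma}\,Y\,\Theta_\perp+\varepsilon f*\big(*_2dY\wedge d\tau\wedge v_2\big)\,.
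\end{align}
Apart from the terms with $\dot\chi$, it follows that
\be
(D-\mu)\Psi=\chi\Big[\mu Y\Big(\frac{2P_0}{\Sigma}-1\Big)\Theta_\perp-\mu Yfv_1-f\,\iota_{\nabla Y}v_1+\frac{\varepsilon f}{\mu}*\big(*_2dY\wedge d\tau\wedge v_2\big)\Big].
\ee
To bound this we use $\overline{|dY|^2}\leq2\mu^2$, $f/u\leq|\Theta|$, $|fv_1|\leq(u/\Sigma)|\Theta|$ and $u+|\Sigma-2P_0|\leq Cn$. The first three terms have mean square at most $Cn^2|\Theta|^2/P_0^2$. The last term, and those with $\dot\chi$, have mean square at most $C|\Theta|^2/(P_0^2\dot P)$. Since $\Delta|\Theta|^2\leq8Pf^2/u$,
\be
\|(D-\mu)\Psi\|^2\leq\frac{C}{P_0^2}\int d\tau\,\frac{Pf^2}{u}\,\big(1+n^2\dot P\big)\leq\frac{C\log P_0}{P_0}\,.
\ee
Hence $\|(D-\mu)\Psi\|\leq C\sqrt{\log P_0}\,\|\Psi\|/P_0$.

For even $\ell$ the form $\Psi$ is $\sigma$-odd. For odd $\ell$ we use $*\lambda\Psi$, which is $\sigma$-odd and obeys the same bound with $\mu\to-\mu$, because $*\lambda$ anticommutes with $D$. By the spectral theorem, in the sector $(\ell,0)$ the operator $|D|$ has spectrum within $C\sqrt{\log P_0}/P_0$ of $\mu$.

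Finally, these are bound states. At fixed $\ell$, $D$ is a finite system of ordinary differential operators. The origin is a regular singular point and produces no continuum. At large $\tau$ we have $\dot P\to1$, $u\to1$ and $\Sigma\to\infty$. There $D^2\to-\partial_\tau^2+1$, because the twisted Laplacian equals one on all invariant forms of the limiting three-sphere. The continuum of these sectors thus starts at $M=2$, above all the masses we found. This proves Eq.~(\ref{tower}).

\section{Symmetry considerations}

The background is invariant under the $\mathbb Z_2$ symmetry that reverses the signs of $C_0$, $B_2$ and $C_4$. The new states are odd under it. They cannot mix with the metric or couple linearly to the trace of the stress tensor, so the new scalar is not a dilaton.

Its lightness has a different origin. The form $\Theta=d(f\eta)$ is a gauge transformation of $B_2$ that does not vanish at the end of space, and only the boundary condition prevents it from being a zero mode. Its norm is concentrated near $\tau_*$, while the adjustment to the boundary condition can be spread over the whole walking region. Eq.~(\ref{kappa}) gives the cost of this adjustment. On the smooth solution $P=\tau$, the same form has $f\sim\tau^{-2}$ at the origin and infinite norm.

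The radial component $w=\dot f$ is part of a five-dimensional vector field. This field is absent from the six-scalar model of~\cite{ENP,EP}, and also from the eight-scalar model of~\cite{EPbb}.

The tower reflects the geometry near $\tau_*$, where the wrapped sphere has squared radius $R^2=\Sigma/4\simeq P_0/2$. Eq.~(\ref{tower}) reads $M_\ell^2\simeq\ell(\ell+1)/R^2$. Summing the degeneracies $2\ell+1$, for any fixed $\Lambda\leq1$ there are at least
\be
\tfrac12\Lambda^2P_0\,\big(1-o(1)\big)
\ee
scalars with $M<\Lambda$, and as many vectors. The numerical result of~\cite{EP} for the previously known scalar is $M\simeq1/R$, which equals the asymptotic spacing of the tower. That scalar lies above the new singlet, and only a factor $\sqrt2$ below the level $\ell=1$.

\section{Comments}

The results of~\cite{ENP,EP} stand as statements about their truncation, and we have not decided whether the scalar found there is a dilaton. In ten dimensions the same backgrounds yield a squared mass that is smaller by a further factor $3/P_0$, with Dirichlet conditions. They also yield a number of light states that diverges with the walking length. An effective theory containing the known scalar cannot be separated parametrically from the modes on the sphere.

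We worked in classical supergravity on a background with an IR singularity. The coefficients in Eq.~(\ref{main}) are specific to the Dirichlet condition, and a resolution of the singularity may select another one. The bound $M^2<20/P_0^2$ and Eq.~(\ref{tower}) hold for the whole class we considered, because they use only forms supported away from the singularity. Our count of states is a lower bound. We have not classified all light modes, nor studied the non-singlet fluctuations of the metric.

\end{document}
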